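\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,times,xspace}
\usepackage{algorithm,algorithmic}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}

\def\bx{\mathbf{x}}
\def\DirMC{\textsc{Dir-MC}\xspace}
\def\DirMCRel{\textsc{Dir-MC-Rel}\xspace}

\begin{document}
\title{Rounding Directed Multiway Cut\\ with Two Shortest-Path Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \textsc{Directed Multiway Cut} (\DirMC) asks for a cheapest set of edges
  in a directed graph whose deletion leaves none of $k$ given terminals
  reachable from another. Chekuri and Madan showed that every feasible
  solution to the distance LP for this problem can be rounded with a loss of
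  a factor of $2$, in $O(m+n\log n)$ time with randomization and in
  $O(m\log n)$ time without. They cut $k$ balls, and they obtain the running
  time from a variant of their algorithm that needs the two nearest
  terminals of every node.

  We give a simpler proof of their theorem. We treat the terminal set as a
  single center, and cut at distance $\theta$ \emph{from} it and at distance
  $1-\theta$ \emph{to} it. The bounds on cost and time can be read off this
  rule, and feasibility takes a few lines. The only subroutine is an
  ordinary single-source shortest path algorithm, called twice.
\end{abstract}

\section{Introduction}
This note concerns LP rounding for the following generalization of the
minimum $s$-$t$ cut problem.

\medskip
\noindent\textsc{Directed Multiway Cut} (\DirMC): We are given a directed
graph $G=(V,E)$ with $n$ nodes and $m$ edges, a weight $w_e\ge 0$ for each
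edge, and a set $S\subseteq V$ of $k\ge 2$ terminals. A \emph{multiway cut}
is a set $C\subseteq E$ that meets every directed path from one terminal to a
different terminal. We seek a multiway cut of least weight
$w(C)=\sum_{e\in C}w_e$.
\medskip

Garg, Vazirani and Yannakakis \cite{GVY94} proved that \DirMC is NP-hard
already for $k=2$, and gave an $O(\log k)$-approximation. Naor and Zosin
\cite{NZ01} reached a ratio of $2$ by applying complementary slackness to an
optimum solution of a specially designed relaxation. Chekuri and Madan
\cite{CM16} then showed that any feasible solution to the natural distance
relaxation can be rounded in near-linear time with the same ratio. This is
their main result, and it is Theorem~\ref{thm:main} below.

Theirs is the simplest proof of the theorem that we know of. It has four
steps. First, for each terminal an auxiliary node is joined to the other
$k-1$ terminals, and a ball of common random radius is cut around each
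auxiliary node. Second, the $k$ intervals of radii that can cut an edge are
shown to collapse to two, which are determined by the nearest and the second
nearest terminal of its tail. Third, to avoid $k$ shortest path computations,
the algorithm is replaced by a variant that cuts according to these two
intervals. Fourth, the two nearest terminals of all nodes are computed. For
this they cite a modification of Dijkstra's algorithm \cite{HP16}, and remark
that the case they need can also be derived directly.

We show that the distance from the second nearest terminal can be replaced by
an ordinary distance measured in the opposite direction. Our algorithm uses
two numbers at each node, its distance \emph{from} $S$ and its distance
\emph{to} $S$, and it never distinguishes one terminal from another.
\begin{itemize}
\item There is one algorithm, and it is implemented exactly as it is stated.
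  The $k$ auxiliary balls, the collapsing argument, the variant and the
  two-nearest-terminals subroutine are all gone.
\item An edge of length $x_e$ is cut by one of two tests, and each test holds
  with probability at most $x_e$ by its definition. Only feasibility
  (Lemma~\ref{lem:feasible}) needs an argument. That argument is a few lines
  longer than the feasibility check in \cite{CM16}, and it takes the place of
  everything else.
\item The work consists of two calls to any single-source shortest path
  algorithm and one pass over the edges.
\end{itemize}

Section~\ref{sec:dir-mc} contains the complete proof.
Section~\ref{sec:nosort}, which the proof does not need, brings the
deterministic running time down to $O(m+n\log n)$.

\subsection{Other related work}
Cutting at a uniformly random distance is the textbook way to round the LPs
for $s$-$t$ cut and undirected multiway cut \cite{Vaz01}. From \cite{CM16} we
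take the form of the cutting rule, with two intervals of length $x_e$ per
edge, and the derandomization by a sweep over their end points. Growing balls
both out of and into a center is a familiar device for directed cut problems;
see \cite{Sey95,ENSS98}. What we add is the observation that one outward and
one inward cut around the whole of $S$, with radii that sum to $1$, already
separate all pairs of terminals. We have not found this in the literature.

The factor $2$ is tight for the relaxation even when $k=2$ \cite{CM16}, and
improving on it by any constant is Unique-Games-hard \cite{CM17,Lee17}.
Chekuri and Madan extended their scheme to other demand graphs in
\cite{CM17}. The paper \cite{CM16} also treats node-weighted undirected
graphs, where a ratio of $2(1-1/k)$ is possible \cite{GVY04}. We do not
revisit that result or the lower bounds.

\section{LP Relaxation and rounding for \DirMC}
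\label{sec:dir-mc}

The relaxation in Figure~\ref{fig:lp} gives each edge $e$ a length $x_e$.
Here $\mathcal{P}$ is the set of directed paths whose two ends are distinct
terminals.

\begin{figure}[htb]
\centering
\fbox{\begin{minipage}{0.5\linewidth}
\centering\textbf{\DirMCRel}
\begin{align*}
\min\quad & \sum_{e\in E}w_ex_e\\
& \sum_{e\in p}x_e\ge 1 && p\in\mathcal{P}\\
& x_e\ge 0 && e\in E
\end{align*}
\end{minipage}}
\caption{The distance relaxation.}
\label{fig:lp}
\end{figure}

In running times, an arithmetic operation or the drawing of a uniform number
counts as one step. As usual we assume that $G$ has no isolated nodes or
parallel edges, so that $n\le 2m$ and $m\le n^2$.

\begin{theorem}[Chekuri and Madan \cite{CM16}]
\label{thm:main}
  Let $\bx$ be any feasible solution to \DirMCRel. From $\bx$, a randomized
  algorithm computes in $O(m+n\log n)$ time a multiway cut of expected weight
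  at most $2\sum_e w_ex_e$. A deterministic algorithm computes in
  $O(m\log n)$ time a multiway cut of weight at most $2\sum_e w_ex_e$.
\end{theorem}

Let $d(u,v)$ be the distance from $u$ to $v$ under the lengths $\bx$, with
$d(u,v)=\infty$ if there is no path. Feasibility of $\bx$ says that
$d(s,t)\ge 1$ for all distinct $s,t\in S$. Define
\[
  a(v)=\min_{s\in S}d(s,v)\qquad\text{and}\qquad b(v)=\min_{s\in S}d(v,s).
\]
Both vanish on $S$. By the triangle inequality, every edge $e=(u,v)$ has
$a(v)\le a(u)+x_e$ and $b(u)\le b(v)+x_e$.

\begin{algorithm}[htb]
\caption{Two-sided rounding for \DirMC}
\label{alg:round}
\begin{algorithmic}[1]
\STATE Compute $a(v)$ and $b(v)$ for every node $v$
\STATE Draw $\theta$ uniformly from $(0,1)$
\STATE Output the set $C(\theta)$ of edges $e=(u,v)$ such that
\[
  a(u)<\theta\le a(u)+x_e\qquad\text{or}\qquad b(v)<1-\theta\le b(v)+x_e
\]
\end{algorithmic}
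\end{algorithm}

\begin{lemma}
\label{lem:feasible}
  $C(\theta)$ is a multiway cut for every $\theta\in(0,1)$.
\end{lemma}
\begin{proof}
  Suppose that a path $p$ from a terminal $s$ to a terminal $t\ne s$ avoids
  $C(\theta)$. An edge $e=(u,v)$ of $p$ fails both tests, so
  \begin{align*}
    a(u)<\theta &\;\Longrightarrow\; a(v)\le a(u)+x_e<\theta,\\
    b(v)<1-\theta &\;\Longrightarrow\; b(u)\le b(v)+x_e<1-\theta.
  \end{align*}
  Going forward along $p$ from $a(s)=0$ and backward from $b(t)=0$, we see
  that all of these inequalities hold on every edge of $p$.

  Label each node $v$ of $p$ with a terminal $\sigma(v)$ such that
  $d(\sigma(v),v)=a(v)$, taking $\sigma(s)=s$ and $\sigma(t)=t$. Since
  $s\ne t$, some edge $e=(u,v)$ of $p$ has $\sigma(u)\ne\sigma(v)$. Both of
  these terminals reach $v$ within distance $a(u)+x_e<\theta$, and $v$
  reaches some terminal $r$ within distance $b(v)<1-\theta$. At least one of
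  $\sigma(u),\sigma(v)$ differs from $r$, and its distance to $r$ is less
  than $1$. This contradicts the feasibility of $\bx$.
\end{proof}

\begin{lemma}
\label{lem:prob}
  Every edge $e$ has $\Pr[e\in C(\theta)]\le 2x_e$.
\end{lemma}
\begin{proof}
  Each of the two tests holds on an interval of values of $\theta$ of length
  at most $x_e$. (The interval is empty if the distance in the test is
  infinite.)
\end{proof}

\begin{corollary}
  The expected weight of $C(\theta)$ is at most $2\sum_e w_ex_e$.
\end{corollary}

\paragraph{Running time analysis and derandomization:}
Dijkstra's algorithm with Fibonacci heaps finds the distances from one source,
under non-negative lengths, in $O(m+n\log n)$ time \cite{FT87}. Run from a
new source with zero-length edges to $S$, it returns $a$. The same computation
on the reverse of $G$ returns $b$. The tests take $O(m)$ further time, and
this proves the randomized statement.

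For the deterministic statement, give weight $w_e$ to each of the two
intervals of $e$ in Lemma~\ref{lem:prob}, and discard empty intervals. Let
$F(\theta)$ be the total weight of the intervals that contain $\theta$. Then
\[
  w(C(\theta))\le F(\theta)\qquad\text{and}\qquad
  \int_0^1F(\theta)\,d\theta\le 2\sum_e w_ex_e .
\]
The end points, at most $4m$ of them, divide $(0,1)$ into open gaps on which
$F$ is constant. Hence $F\le 2\sum_e w_ex_e$ on some gap. Sort the end points
and sweep them, adding the weight of an interval where it starts and
subtracting it where it ends. This evaluates $F$ on all gaps in $O(m\log n)$
time. Output $C(\theta)$ for the midpoint $\theta$ of the best gap; it is a
multiway cut by Lemma~\ref{lem:feasible}. The proof of
Theorem~\ref{thm:main} is complete. \qed

\begin{remark}
  The two schemes are related as follows. Let $a_2(v)$ be the distance to $v$
  from its second nearest terminal. The fast algorithm of \cite{CM16} cuts
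  where $a$ or $a_2$ crosses $\theta$. One of the two nearest terminals of
  $v$ differs from a terminal attaining $b(v)$, so $a_2(v)\ge 1-b(v)$.
  Algorithm~\ref{alg:round} uses this lower bound in place of $a_2$.
\end{remark}

\subsection{Derandomization without sorting}
\label{sec:nosort}
The sweep finds a minimum of $F$, but any point where $F$ is at most its
average will do. Such a point can be found by the standard methods of
conditional expectations and prune-and-search. We use the fact that a median
of $q$ numbers can be found deterministically in $O(q)$ time \cite{BFPRT73}.
The argument applies equally to the intervals of \cite{CM16}.

\begin{prop}
  Given $a$ and $b$, a multiway cut of weight at most $2\sum_e w_ex_e$ can be
  found deterministically in $O(m)$ time. Thus deterministic rounding takes
  $O(m+n\log n)$ time in all.
\end{prop}
\begin{proof}
  We maintain an open window $W$, initially $(0,1)$, on which the average of
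  $F$ is at most $2\sum_e w_ex_e$. We also keep the list $L$ of intervals
  that have an end point in $W$. Every other interval contains $W$ or misses
  it, and so adds a constant to $F$ on $W$.

  Let $q$ be the number of end points in $W$, counted with multiplicity, so
  that $|L|\le q$. If $q>0$, split $W$ into two open windows at a median of
  these end points. Compute the average contribution of $L$ to $F$ on each of
  the two, keep the window where it is smaller, and update $L$. This takes
  $O(q)$ time, does not increase the average of $F$, and leaves at most $q/2$
  end points in the window. After $O(m)$ time in total we have $q=0$. Then
  $F$ is constant on $W$, and we output $C(\theta)$ for the midpoint $\theta$
  of $W$.
\end{proof}

Since shortest paths enter only as a black box, any faster algorithm for them,
such as the one of Duan, Mao, Shu and Yin for sparse graphs \cite{DMSY26},
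speeds up the rounding with no further argument.

\end{document}
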